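\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[colorlinks,linkcolor=blue,citecolor=blue]{hyperref}
\numberwithin{equation}{section}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{claim}[theorem]{Claim}

\DeclareMathOperator{\rank}{rank}
\DeclareMathOperator{\val}{val}
\DeclareMathOperator{\poly}{poly}
\DeclareMathOperator*{\E}{\mathbb{E}}
\newcommand{\F}{\mathbb{F}}
\newcommand{\Pe}{\mathsf{P}}
\newcommand{\NP}{\mathsf{NP}}
\newcommand{\DTIME}{\mathsf{DTIME}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\Far}{\text{\sc far}}
\newcommand{\Near}{\text{\sc near}}
\renewcommand{\epsilon}{\varepsilon}
\renewcommand{\phi}{\varphi}

\title{Super-polylogarithmic hypergraph coloring hardness\\ without Reed--Muller testing}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
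\maketitle

\begin{abstract}
We give short proofs of the three theorems of Guruswami, Harsha, H\aa stad, Srinivasan and Varma on hypergraph coloring. Under their complexity assumptions, no efficient algorithm colors an $N$-vertex
\begin{itemize}
\item 2-colorable 8-uniform hypergraph with $2^{2^{\Omega(\sqrt{\log\log N})}}$ colors,
\item 4-colorable 4-uniform hypergraph with $2^{2^{\Omega(\sqrt{\log\log N})}}$ colors, or
\item 3-colorable 3-uniform hypergraph with $(\log N)^{\Omega(1/\log\log\log N)}$ colors.
\end{itemize}
As in their work, the hard instances have no large independent set. The first proof needs only uniformity 6. With a different choice of one parameter, the first two proofs also give quasi-NP-hardness for $2^{(\log N)^{\Omega(1)}}$ colors, the form of bound due to Khot--Saket and Varma.

The only results we quote are the PCP theorem and the parallel repetition theorem. The idea is to cut a label into blocks of logarithmic length, and to measure the degree of a function in blocks instead of bits. The algebra behind the first two theorems then reduces to one fact: the rank of a diagonal matrix is the number of its nonzero entries.
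\end{abstract}

\section{Introduction}

The known efficient algorithms for coloring a 2-colorable hypergraph on $N$ vertices use $N^{\Omega(1)}$ colors. For a long time, hardness was known only for polylogarithmically many. The obstacle was the length of the long code, which is doubly exponential in the number of bits in a label.

Guruswami, Harsha, H\aa stad, Srinivasan and Varma~\cite{GHHSV} were the first to pass this barrier. They encoded labels by the low-degree long code of Barak et al.~\cite{BGHMRS}, using methods of Dinur and Guruswami~\cite{DG}. Their analysis must show that a character which survives a certain noise is supported on few labels. This step is a theorem of~\cite{DG}, which in turn rests on the optimal testing of Reed--Muller codes~\cite{BKSSZ}. Their 3-uniform result needs a ternary analogue, derived from~\cite{HSS}.

Khot and Saket~\cite{KS} then reached $2^{(\log N)^{\Omega(1)}}$ colors, for uniformity 12, using only the quadratic code. Varma~\cite{Varma} lowered the uniformity to 8 and treated 4-colorable 4-uniform hypergraphs. In these proofs the difficulty moves to the outer verifier, a label cover problem whose labels are low-rank matrices. Its construction involves superposition complexity, sum-check and low-degree tests. Huang~\cite{Huang} simplified part of that construction and improved the exponent to $1/10-o(1)$, still using a generalization of the theorem of~\cite{DG} and a point-versus-surface test. The short combinatorial proofs of Bhangale~\cite{Bhangale} and of Austrin, Bhangale and Potukuchi~\cite{ABP} avoid such tools, but stop at polylogarithmically many colors.

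We show that ordinary label cover and a code of degree two are enough to pass the barrier. No Reed--Muller testing, folding, or special outer verifier is needed.

\subsection{Hypergraph coloring results}

The following are Theorems 1.1--1.3 of~\cite{GHHSV}. We make the constants in the exponents explicit; in the first two theorems, every constant is allowed. Logarithms are to base 2.

\begin{theorem}[2-colorable 8-uniform hypergraphs]\label{thm:2c}
Suppose $\NP\not\subseteq\DTIME(n^{2^{O(\sqrt{\log\log n})}})$, and fix any $C>0$. For $8$-uniform hypergraphs $H$ on $N$ vertices, the following cases cannot be told apart in polynomial time:
\begin{itemize}
\item $H$ is $2$-colorable;
\item every independent set of $H$ has fewer than $N/2^{2^{C\sqrt{\log\log N}}}$ vertices.
\end{itemize}
The same holds for every fixed uniformity $\kappa\ge 6$.
\end{theorem}

\begin{theorem}[4-colorable 4-uniform hypergraphs]\label{thm:4c}
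Suppose $\NP\not\subseteq\DTIME(n^{2^{O(\sqrt{\log\log n})}})$, and fix any $C>0$. For $4$-uniform hypergraphs $H$ on $N$ vertices, the following cases cannot be told apart in polynomial time:
\begin{itemize}
\item $H$ is $4$-colorable;
\item every independent set of $H$ has fewer than $N/2^{2^{C\sqrt{\log\log N}}}$ vertices.
\end{itemize}
\end{theorem}

If $\NP\not\subseteq\DTIME(2^{(\log n)^{O(1)}})$, the same reductions give both theorems with the bound $N/2^{(\log N)^c}$ for some $c>0$. Our $c$ depends on the constant in parallel repetition, and we do not improve Huang's exponent.\footnote{A commented-out paragraph in the arXiv source of~\cite{Huang} attributes a 6-uniform version of his theorem to Khot, Saket and Thiruvenkatachari. We have not seen their argument and claim no priority for uniformity 6.}

\begin{theorem}[3-colorable 3-uniform hypergraphs]\label{thm:3c}
Suppose $\NP\not\subseteq\DTIME(n^{2^{O(\log\log n/\log\log\log n)}})$. There is $c>0$ such that, for $3$-uniform hypergraphs $H$ on $N$ vertices, the following cases cannot be told apart in polynomial time:
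\begin{itemize}
\item $H$ is $3$-colorable;
\item every independent set of $H$ has fewer than $N/2^{c\log\log N/\log\log\log N}$ vertices.
\end{itemize}
\end{theorem}

Recent work on small uniformity is incomparable with these statements. Bhangale, Krishna Priya KM and Rubin-Toles~\cite{BKR} rule out coloring 2-colorable 3-uniform hypergraphs with $O((\log N)^{1/8})$ colors, by bounding the chromatic number instead of the independence number. It is also NP-hard to find independent sets of any fixed density in 2-colorable 3-uniform hypergraphs~\cite{FMW} and in 3-colorable graphs~\cite{OpenAI}.

\subsection{Decoding one block at a time}

Take a label cover instance with alphabet $\Sigma$ of size $\poly(m)$ and soundness $1/(2m)$ per repetition, and repeat it $m$ times. A label is now a string of $m$ \emph{blocks}, each a letter of $\Sigma$. We encode it by the values of all quadratic polynomials in the indicators ``block $s$ equals $a$''. There are only $\poly(m)$ indicators, so the code has length $2^{\poly(m)}$.

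A character of this code is a linear functional $\alpha$ on the quadratic polynomials. Our test damps it by $2^{-\rank\alpha}$, where $\rank\alpha$ is the rank of the bilinear form $\alpha(gh)$. Distinct indicators of one block have product zero, so on those indicators the form is \emph{diagonal}. Hence a character of rank at most $m$ singles out at most $m$ letters in each block. Only characters with $\alpha(1)=1$ contribute negatively to the analysis, and these single out at least one letter in each block. Guessing one letter per block succeeds with probability $m^{-m}$, which exceeds the soundness $(2m)^{-m}$ by a factor of $2^m$. We never need to show that $\alpha$ is a sum of few evaluations, which is the hard step in~\cite{DG,GHHSV}.

This blockwise decoding is our contribution. The other ingredients are borrowed. Product noise for short codes is from~\cite{DG}, and sum-plus-product tests go back at least to H\aa stad and Khot~\cite{HK}. From~\cite{GHHSV} we take the paired queries, the sign analysis, the doubling of queries and the ternary noise $p^2+1$. Using rank to analyze the quadratic code is due to~\cite{KS}, and the role of oddness was stressed in~\cite{Huang}. For Theorem~\ref{thm:3c} we also use a version of the smooth multilayered construction of~\cite{Khot,DGKR}, and a rank bound that appears in Guruswami, Ren and Tang~\cite{GRT}. We prove what we use from all of these.

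\subsection*{Organization}
Section~\ref{sec:prelim} fixes notation and Section~\ref{sec:lists} contains the decoding argument. Section~\ref{sec:2c} completes the proof of Theorem~\ref{thm:2c}. Sections~\ref{sec:4c} and~\ref{sec:3c} prove the other two theorems.

\section{Preliminaries}\label{sec:prelim}

\subsection{Label cover}

A label cover instance $G$ consists of a bipartite graph $(U,V,E)$, an alphabet $\Sigma$, and a map $\pi_e:\Sigma\to\Sigma$ for each edge $e$. A labeling $\lambda:U\cup V\to\Sigma$ satisfies $e=(u,v)$ if $\pi_e(\lambda(u))=\lambda(v)$. The largest fraction of edges that a labeling satisfies is $\val(G)$; it also bounds the expected fraction for a random labeling. The power $G^m$ has sides $U^m$ and $V^m$, edges $E^m$ and alphabet $\Sigma^m$, and its maps act coordinatewise.

\begin{theorem}[PCP theorem and parallel repetition~\cite{AS,ALMSS,Feige,Raz}]\label{thm:lc}
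There are a constant $\epsilon_0>0$ and a polynomial-time algorithm that maps a 3SAT formula $\phi$ to a biregular label cover instance $G_0$ with an alphabet of size $7$, such that:
\begin{itemize}
\item if $\phi$ is satisfiable, then $\val(G_0)=1$;
\item otherwise $\val(G_0^k)\le 2^{-\epsilon_0k}$ for every $k\ge1$.
\end{itemize}
\end{theorem}

This is the usual clause--variable game. A clause is labeled by one of its seven satisfying assignments, and two of the seven labels serve as the values of a variable.

Throughout, $n$ is the size of $\phi$, the integers $k$ and $m$ are parameters, and $G=G_0^k$ has graph $(U,V,E)$ and alphabet $\Sigma$. Thus $|\Sigma|=7^k$ and $|E|\le n^{O(k)}$. For unsatisfiable $\phi$ we have $\val(G)\le 2^{-\epsilon_0k}$ and $\val(G^m)\le2^{-\epsilon_0km}$.

\subsection{The block code}

Let $q\in\{2,3\}$. The $m$ coordinates of $y\in\Sigma^m$ are its \emph{blocks}. For $s\in[m]$ and $a\in\Sigma$, let $\one_{s,a}:\Sigma^m\to\F_q$ be the indicator of $y_s=a$. A \emph{monomial} with \emph{scope} $S\subseteq[m]$ is a product $\prod_{s\in S}\one_{s,a_s}$, and its \emph{degree} is $|S|$. The monomials with scope $S$ span the functions that depend only on the blocks in $S$.

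Let $\Pe_d$ be the space of functions $\Sigma^m\to\F_q$ spanned by the monomials of degree at most $d$. For $d\ge1$,
\[
m\le\dim\Pe_d\le(m|\Sigma|+1)^d .
\]
Products of elements of $\Pe_d$ and $\Pe_{d'}$ lie in $\Pe_{d+d'}$. If $\pi=(\pi_1,\dots,\pi_m):\Sigma^m\to\Sigma^m$ acts blockwise and $f\in\Pe_d$, then $f\circ\pi\in\Pe_d$. A label $y$ will be encoded by the table $x\mapsto x(y)$ on $\Pe_{2d}$.

Let $W$ be a finite $\F_q$-vector space with dual $W^*$. The characters of $W$ are $\chi_\alpha(x)=e^{2\pi i\alpha(x)/q}$ for $\alpha\in W^*$. Every $A:W\to[0,1]$ expands as $A=\sum_\alpha\widehat A(\alpha)\chi_\alpha$, where $\widehat A(0)=\E A$ and $\sum_\alpha|\widehat A(\alpha)|^2\le1$. For $q=2$ the coefficients are real, and
\begin{equation}\label{eq:auto}
\E_x\,[A(x)A(x+\eta)]=\sum_\alpha\widehat A(\alpha)^2\chi_\alpha(\eta).
\end{equation}

For $\alpha\in\Pe_{2d}^*$ and blockwise $\pi$, define $\pi\alpha\in\Pe_{2d}^*$ by $(\pi\alpha)(f)=\alpha(f\circ\pi)$. Write $\rank\alpha$ for the rank of the bilinear form $(g,h)\mapsto\alpha(gh)$ on $\Pe_d$, and let $K_\alpha=\{g\in\Pe_d:\alpha(gh)=0\text{ for all }h\in\Pe_d\}$ be its kernel. A nontrivial character has mean zero, so
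\begin{equation}\label{eq:kernel}
\E_{h\in\Pe_d}\chi_\alpha(gh)=\one[g\in K_\alpha],
\qquad\text{and}\qquad
\Pr_{g\in\Pe_d}[g\in K_\alpha]=q^{-\rank\alpha}.
\end{equation}

\subsection{From tests to hypergraphs}\label{sec:tests}

Each reduction specifies $N$ vertices and a test, which picks a random tuple of at most $\kappa$ vertices, possibly with repeats. We call such a tuple a \emph{query}. The edges of the $\kappa$-uniform hypergraph $H$ are the sets of exactly $\kappa$ vertices that contain all entries of some query. Then:
\begin{itemize}
\item a coloring with no monochromatic query is a proper coloring of $H$;
\item an independent set with at least $\kappa$ vertices contains no query.
\end{itemize}
In each case $H$ can be built, by listing the choices of the test, in time polynomial in $N$ and $n^{km}$.

\section{Low rank gives short lists}\label{sec:lists}

For $\alpha\in\Pe_2^*$ and $s\in[m]$, define the list
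\[
T_s(\alpha)=\{a\in\Sigma:\alpha(\one_{s,a})\ne0\}.
\]

\begin{lemma}\label{lem:lists}
Let $\alpha\in\Pe_2^*$ and $s\in[m]$, and let $\pi$ be blockwise.
\begin{enumerate}
\item[(a)] If $\alpha(1)\ne0$, then $T_s(\alpha)\neq\emptyset$.
\item[(b)] $|T_s(\alpha)|\le\rank\alpha$.
\item[(c)] $T_s(\pi\alpha)\subseteq\pi_s(T_s(\alpha))$.
\end{enumerate}
\end{lemma}

\begin{proof}
Part (a) follows from $1=\sum_a\one_{s,a}$. For (b), the matrix $\big(\alpha(\one_{s,a}\one_{s,b})\big)_{a,b\in\Sigma}$ has rank at most $\rank\alpha$. It is diagonal, and its diagonal entries are $\alpha(\one_{s,a})$. Part (c) follows from $\one_{s,b}\circ\pi=\sum_{a:\,\pi_s(a)=b}\one_{s,a}$.
\end{proof}

\begin{lemma}[Decoding]\label{lem:decode}
Let $q=2$ and $2^{\epsilon_0k}\ge2m$, and let $\phi$ be unsatisfiable. For $u\in U^m$ and $v\in V^m$, let $\mu_u$ and $\nu_v$ be nonnegative functions on $\Pe_2^*$, each of total mass at most $1$. Then, for a uniform edge $(u,v)$ of $G^m$ with map $\pi$,
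\[
\E_{(u,v)}\ \sum_{\alpha:\,\alpha(1)=1}2^{-\rank\alpha}\,\mu_u(\alpha)\,\nu_v(\pi\alpha)\ \le\ 2^{1-m}.
\]
\end{lemma}

\begin{proof}
The terms with $\rank\alpha>m$ contribute at most $2^{-m}$. To bound the others, put $T(\alpha)=\prod_{s}T_s(\alpha)\subseteq\Sigma^m$ and label the vertices of $G^m$ independently as follows. A vertex $u$ draws $\alpha$ with probability $\mu_u(\alpha)$ and takes a uniform element of $T(\alpha)$. A vertex $v$ draws $\gamma$ with probability $\nu_v(\gamma)$ and takes a uniform element of $T(\gamma)$. A vertex that draws nothing, or whose list is empty, takes any label.

Suppose that $\alpha(1)=1$, $\rank\alpha\le m$ and $\gamma=\pi\alpha$. Then $\gamma(1)=1$, so Lemma~\ref{lem:lists} gives $\emptyset\ne T(\gamma)\subseteq\pi(T(\alpha))$ and $|T(\alpha)|\le m^m$. Whichever label $v$ takes, the edge is satisfied with probability at least $m^{-m}$. Hence
\[
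m^{-m}\E_{(u,v)}\sum_{\substack{\alpha(1)=1\\ \rank\alpha\le m}}\mu_u(\alpha)\nu_v(\pi\alpha)\ \le\ \val(G^m)\ \le\ (2m)^{-m},
\]
and these terms also contribute at most $2^{-m}$.
\end{proof}

\section{Hardness of coloring 2-colorable 8-uniform hypergraphs}\label{sec:2c}

We work over $\F_2$ and set $k=\lceil\log(2m)/\epsilon_0\rceil$. The vertex set is $U^m\times\Pe_2$. Fix $\kappa\geq 6$, for instance $\kappa=8$, and let $H$ be the $\kappa$-uniform hypergraph of the following test.

\medskip\noindent{\bfseries 2-Color Test}
\begin{enumerate}
\item Pick $v\in V^m$ uniformly, and two independent uniform edges $(u,v)$ and $(w,v)$ of $G^m$ at $v$. Call their maps $\pi$ and $\pi'$.
\item Pick $f,x_1,x_2,x_3\in\Pe_2$ and $g,h\in\Pe_1$, uniformly and independently.
\item Query the three pairs
\begin{align*}
&(u,x_1),\quad (u,\ x_1+1+f\circ\pi+gh);\\
&(u,x_2),\quad (u,\ x_2+g);\\
&(w,x_3),\quad (w,\ x_3+f\circ\pi').
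\end{align*}
\end{enumerate}

\begin{lemma}[Completeness]\label{lem:2comp}
If $\phi$ is satisfiable, then $H$ is $2$-colorable.
\end{lemma}

\begin{proof}
Let $\lambda$ satisfy every edge of $G^m$, and give $(u,x)$ the color $x(\lambda(u))$. The color differences within the three pairs are
\begin{equation}\label{eq:diffs}
1+f(\lambda(v))+g(\lambda(u))h(\lambda(u)),\qquad g(\lambda(u)),\qquad f(\lambda(v)).
\end{equation}
If the last two are $0$, then the first is $1$.
\end{proof}

\begin{lemma}[Soundness]\label{lem:2sound}
If $\phi$ is unsatisfiable and $H$ has an independent set of size $\delta N\ge\kappa$, then $\delta^6\le2^{1-m}$.
\end{lemma}

\begin{proof}
Let $A_u:\Pe_2\to\{0,1\}$ indicate the part of the independent set in $\{u\}\times\Pe_2$. Put $\delta_u=\E A_u$, and let $\delta_v$ be the mean of $\delta_u$ over the edges at $v$. By biregularity, $\E_v\delta_v=\delta$. Put $\mu_u(\alpha)=\widehat A_u(\alpha)^2$. By~\eqref{eq:auto},
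\[
R_u(\eta):=\E_x\,[A_u(x)A_u(x+\eta)]=\sum_\alpha\mu_u(\alpha)\chi_\alpha(\eta),\qquad 0\le R_u\le1 .
\]
No query lies in the independent set, so
\begin{equation}\label{eq:zero}
0=\E\big[R_u(1+f\circ\pi+gh)\ R_u(g)\ R_w(f\circ\pi')\big].
\end{equation}

Fix the edge $(u,v)$ and expand the first factor, using $\chi_\alpha(1+f\circ\pi+gh)=(-1)^{\alpha(1)}\chi_{\pi\alpha}(f)\chi_\alpha(gh)$. The average over $(w,f)$ then separates from the average over $(g,h)$. By orthogonality of characters, the former is
\begin{equation}\label{eq:nu}
\E_{w,f}\big[\chi_{\pi\alpha}(f)R_w(f\circ\pi')\big]=\nu_v(\pi\alpha),
\qquad\text{where}\quad
\nu_v(\gamma):=\E_{(w,v)}\sum_{\beta:\,\pi'\beta=\gamma}\mu_w(\beta).
\end{equation}
The function $\nu_v$ is nonnegative and has mass at most $1$. By~\eqref{eq:kernel}, the latter is
\[
\rho_u(\alpha):=\E_{g,h}\big[\chi_\alpha(gh)R_u(g)\big]=\E_g\big[\one[g\in K_\alpha]\,R_u(g)\big]\ \in\ [0,2^{-\rank\alpha}].
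\]
So~\eqref{eq:zero} becomes
\begin{equation}\label{eq:signed}
0=\E_{(u,v)}\sum_\alpha(-1)^{\alpha(1)}\mu_u(\alpha)\,\rho_u(\alpha)\,\nu_v(\pi\alpha).
\end{equation}

The terms with $\alpha(1)=1$ total at least $-2^{1-m}$, by Lemma~\ref{lem:decode}. All other terms are nonnegative. For $\alpha=0$ we have
\[
\mu_u(0)=\delta_u^2,\qquad
\rho_u(0)=\E_{g\in\Pe_1}R_u(g)=\sum_{\beta:\,\beta|_{\Pe_1}=0}\mu_u(\beta)\ge\delta_u^2,\qquad
\nu_v(0)\ge\E_{(w,v)}\delta_w^2\ge\delta_v^2 .
\]
By convexity this term contributes at least $\E[\delta_u^4\delta_v^2]\ge\E_v\delta_v^6\ge\delta^6$. Therefore $0\ge\delta^6-2^{1-m}$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:2c}]
Since $k=O(\log m)$, both $|\Sigma|$ and $\dim\Pe_2$ are $m^{O(1)}$. Hence, for an absolute constant $B$,
\[
2^m\le N\le n^{O(km)}\,2^{m^{O(1)}}\le n^{m^B},
\]
and $H$ is built in time $n^{m^{O(1)}}$. For large $m$ we have $2^{-m/7}N\ge\kappa$ and $2^{-6m/7}>2^{1-m}$. So if $\phi$ is unsatisfiable, Lemma~\ref{lem:2sound} shows that every independent set has fewer than $N/2^{m/7}$ vertices. If $\phi$ is satisfiable, then $H$ is 2-colorable by Lemma~\ref{lem:2comp}.

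Take $m=\lceil7\cdot2^{2C\sqrt{\log\log n}}\,\rceil$. For large $n$ we have $\log\log N\le\log\log n+B\log m\le4\log\log n$, and so $m/7\ge2^{C\sqrt{\log\log N}}$. A polynomial-time algorithm for the gap problem would thus decide 3SAT, and hence every problem in $\NP$, in time $n^{2^{O(\sqrt{\log\log n})}}$.
\end{proof}

For the stronger bound mentioned in the introduction, take $m=\lceil\log n\rceil$ instead. The running time is then $2^{(\log n)^{O(1)}}$ and $\log N\le m^{B+1}$, so $m/7\ge(\log N)^{1/(B+2)}$ for large $n$.

\section{Hardness of coloring 4-colorable 4-uniform hypergraphs}\label{sec:4c}

We keep the field and the value of $k$, and merge the first two pairs of the previous test into one. The vertex set is $U^m\times\Pe_2\times\Pe_2$, and $\kappa=4$.

\medskip\noindent{\bfseries 4-Color Test}
\begin{enumerate}
\item Pick $v,u,w,f,g,h$ as in the 2-Color Test, and independent uniform $x_1,x_2,x_3,x_4\in\Pe_2$.
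\item Query the two pairs
\begin{align*}
&(u,x_1,x_2),\quad (u,\ x_1+1+f\circ\pi+gh,\ x_2+g);\\
&(w,x_3,x_4),\quad (w,\ x_3+f\circ\pi',\ x_4).
\end{align*}
\end{enumerate}

\begin{lemma}[Completeness]\label{lem:4comp}
If $\phi$ is satisfiable, then $H$ is $4$-colorable.
\end{lemma}

\begin{proof}
Give $(u,x,x')$ the color $(x(\lambda(u)),x'(\lambda(u)))\in\F_2^2$, where $\lambda$ satisfies every edge of $G^m$. In a monochromatic query, all three quantities in~\eqref{eq:diffs} would vanish, which is impossible.
\end{proof}

\begin{lemma}[Soundness]\label{lem:4sound}
If $\phi$ is unsatisfiable and $H$ has an independent set of size $\delta N\ge4$, then $\delta^4\le2^{1-m}$.
\end{lemma}

\begin{proof}
Define $A_u$, $\delta_u$, $\delta_v$ and $R_u$ as before, now on the space $\Pe_2\times\Pe_2$, whose characters are indexed by pairs $(\alpha,\alpha')$. Put $\mu_u(\alpha)=\sum_{\alpha'}\widehat A_u(\alpha,\alpha')^2$. Then $R_w(\eta,0)=\sum_\beta\mu_w(\beta)\chi_\beta(\eta)$, so~\eqref{eq:nu} holds with $R_w(f\circ\pi',0)$ in place of $R_w(f\circ\pi')$. Again $\nu_v(0)\ge\delta_v^2$. Expanding the first factor below gives
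\[
0=\E\big[R_u(1+f\circ\pi+gh,\ g)\,R_w(f\circ\pi',0)\big]
=\E_{(u,v)}\sum_{\alpha,\alpha'}(-1)^{\alpha(1)}\widehat A_u(\alpha,\alpha')^2\rho(\alpha,\alpha')\,\nu_v(\pi\alpha),
\]
where, by~\eqref{eq:kernel},
\[
\rho(\alpha,\alpha'):=\E_{g,h}\big[\chi_\alpha(gh)\chi_{\alpha'}(g)\big]=\E_g\big[\one[g\in K_\alpha]\,\chi_{\alpha'}(g)\big]\in\{0,2^{-\rank\alpha}\}.
\]
The terms with $\alpha(1)=1$ total at least $-2^{1-m}$, by Lemma~\ref{lem:decode}. The others are nonnegative, and the term $\alpha=\alpha'=0$ contributes at least $\E[\delta_u^2\delta_v^2]\ge\delta^4$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:4c}]
We again have $2^m\le N\le n^{m^B}$ for a constant $B$, and $\delta^6\le\delta^4$. So the choices of $m$ in Section~\ref{sec:2c} apply, with Lemmas~\ref{lem:4comp} and~\ref{lem:4sound} in place of Lemmas~\ref{lem:2comp} and~\ref{lem:2sound}.
\end{proof}

\section{Hardness of coloring 3-colorable 3-uniform hypergraphs}\label{sec:3c}

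We now work over $\F_3$, with tables on $\Pe_{2d}$ for an even $d\ge2$. Put $t=2^{d/2}$. With three queries, the terms with $\beta(1)=0$ are no longer nonnegative, so we must decode them as well. To do so we multiply by a canonical monomial on which $\beta$ does not vanish.

Order the scopes by size, breaking ties in a fixed way. Order the monomials by scope, again breaking ties in a fixed way. The \emph{leading monomial} of a nonzero $\beta\in\Pe_{2d}^*$ is the first monomial $M$ with $\beta(M)\ne0$. The proof of part (a) below is the permutation-submatrix argument of~\cite{GRT}.

\begin{lemma}\label{lem:lead}
Let $\beta\in\Pe_{2d}^*$ be nonzero, with leading monomial $M$ of scope $S$.
\begin{enumerate}
\item[(a)] If $\rank\beta<t$, then $|S|<d$.
\item[(b)] If $\pi$ is blockwise and $\pi_s$ is the identity for all $s\in S$, then $\pi\beta$ is nonzero and has leading monomial $M$.
\end{enumerate}
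\end{lemma}

\begin{proof}
(a) For $X\subseteq S$, let $M_X$ be the product of the factors of $M$ indexed by $X$. If $X,Y\subseteq S$ both have size $\lfloor|S|/2\rfloor$, then $M_X$ and $M_{S\setminus Y}$ lie in $\Pe_d$. Their product is $M$ if $X=Y$, and is a monomial of smaller degree otherwise. So the matrix $\big(\beta(M_XM_{S\setminus Y})\big)_{X,Y}$ is $\beta(M)$ times the identity, and
\[
2^{d/2}>\rank\beta\ge\binom{|S|}{\lfloor|S|/2\rfloor}\ge2^{\lfloor|S|/2\rfloor}.
\]
As $d$ is even, this gives $|S|<d$.

(b) If $M'$ has a scope $S'$ that precedes $S$, then $M'\circ\pi$ is a combination of monomials of scope $S'$, so $(\pi\beta)(M')=0$. If $M'$ has scope $S$, then $M'\circ\pi=M'$, so $(\pi\beta)(M')=\beta(M')$.
\end{proof}

Let $\ell\geq 2$ and $m\ge2\ell$. A \emph{chain} consists of edges $e_s=(u_s,v_s)\in E$, one for each $s\in[m]$, and a sequence of distinct positions $s_1,\dots,s_\ell\in[m]$. Its \emph{question} at layer $j\in[\ell]$ is the tuple $z^j\in(U\cup V)^m$ that has entry $v_s$ for $s\in\{s_1,\dots,s_j\}$ and entry $u_s$ elsewhere.

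A vertex of $H$ is a triple consisting of a chain, a layer $j$ and some $x\in\Pe_{2d}$. We call it a \emph{copy} of $(z^j,x)$; the copies serve only to keep $H$ unweighted. We take $\kappa=3$.

\medskip\noindent{\bfseries 3-Color Test}
\begin{enumerate}
\item Pick a uniform chain and a uniform pair of layers $i<j$. Put $z=z^i$ and $z'=z^j$. Let $\pi$ act as $\pi_{e_s}$ on each block $s\in\{s_{i+1},\dots,s_j\}$ and as the identity on the other blocks.
\item Pick $f,x\in\Pe_{2d}$ and $p\in\Pe_d$, uniformly and independently.
\item Query independent uniform copies of $(z',f)$, $(z,x)$ and $(z,\ p^2+1-x-f\circ\pi)$.
\end{enumerate}

\begin{lemma}[Completeness]\label{lem:3comp}
If $\phi$ is satisfiable, then $H$ is $3$-colorable.
\end{lemma}

\begin{proof}
Let $\lambda$ satisfy every edge of $G$, and apply it entrywise to questions, so that $\pi(\lambda(z))=\lambda(z')$. Give each copy of $(z,x)$ the color $x(\lambda(z))$. The colors in a query sum to $p(\lambda(z))^2+1\ne0$, whereas three equal elements of $\F_3$ sum to $0$.
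\end{proof}

\begin{lemma}[Soundness]\label{lem:3sound}
If $\phi$ is unsatisfiable and $H$ has an independent set of size $\delta N\ge3$, where $\delta^2\ge2/\ell$, then
\[
\delta^4/4\ \le\ 3^{-t/2}+2d\ell/m+(t\,2^{-\epsilon_0k})^{1/2}.
\]
\end{lemma}

\begin{proof}
Let $A_z(x)$ be the fraction of copies of $(z,x)$ that lie in the independent set, and put $\delta_z=\E A_z$. The mean of $\delta_{z^j}$ over a uniform chain and layer is $\delta$. Expanding in characters and averaging over $x$ and $f$ gives
\[
0=\E\big[A_{z'}(f)A_z(x)A_z(p^2+1-x-f\circ\pi)\big]=\E\sum_\beta\xi(\beta),
\]
where $\xi(\beta)=\widehat A_z(\beta)^2\,\widehat A_{z'}(\pi\beta)\,\E_p\chi_\beta(p^2+1)$.

We have $\xi(0)=\delta_z^2\delta_{z'}$. For every chain, expanding the square shows that $(\E_j\delta_{z^j})^2\le\E_{i<j}[\delta_{z^i}\delta_{z^j}]+1/\ell$. By convexity, $\E[\delta_z\delta_{z'}]\ge\delta^2-1/\ell\ge\delta^2/2$, and so
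\[
\E\xi(0)\ge\E\big[(\delta_z\delta_{z'})^2\big]\ge\delta^4/4 .
\]
Split the nonzero $\beta$ into three classes. The class $\Far$ contains those of rank at least $t$. Among the rest, $\Near_0$ contains those whose leading monomial has a scope that meets $\{s_{i+1},\dots,s_j\}$, and $\Near_1$ contains the others. The lemma follows from the three claims below.
\end{proof}

\begin{claim}
$\E\sum_{\beta\in\Far}|\xi(\beta)|\le3^{-t/2}$.
\end{claim}

\begin{proof}
If $p,p'\in\Pe_d$ are independent and uniform, then so are $g=p-p'$ and $h=p+p'$. By~\eqref{eq:kernel},
\[
\Big|\E_p\chi_\beta(p^2+1)\Big|^2=\E_{p,p'}\chi_\beta(p^2-p'^2)=\E_{g,h}\chi_\beta(gh)=3^{-\rank\beta}.
\]
Now use $|\widehat A_{z'}|\le1$ and $\sum_\beta|\widehat A_z(\beta)|^2\le1$.
\end{proof}

\begin{claim}
$\E\sum_{\beta\in\Near_0}|\xi(\beta)|\le2d\ell/m$.
\end{claim}

\begin{proof}
Condition on $i$, $j$ and $z$. Each of $s_{i+1},\dots,s_j$ is then uniform over a set of $m-i\ge m/2$ positions. By Lemma~\ref{lem:lead}(a), a fixed nonzero $\beta$ of rank less than $t$ falls in $\Near_0$ with probability at most $2d\ell/m$. Finally, $|\xi(\beta)|\le|\widehat A_z(\beta)|^2$, and these numbers sum to at most $1$.
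\end{proof}

\begin{claim}
$\E\sum_{\beta\in\Near_1}|\xi(\beta)|\le(t\,2^{-\epsilon_0k})^{1/2}$.
\end{claim}

\begin{proof}
By Cauchy--Schwarz, it suffices to show that
\begin{equation}\label{eq:near1}
\E\sum_{\beta\in\Near_1}|\widehat A_z(\beta)|^2\,|\widehat A_{z'}(\pi\beta)|^2\le t\,2^{-\epsilon_0k}.
\end{equation}
Condition on $i$, $j$, all the positions, and all the edges except $e_s$, where $s=s_j$. Then $e_s=(u,v)$ is a uniform edge of $G$, the question $z$ depends only on $u$, and $z'$ depends only on $v$.

If a nonzero $\beta$ has a leading monomial $M$ of degree less than $d$, define $\beta^\circ\in\Pe_2^*$ by $\beta^\circ(g)=\beta(Mg)$. Label $G$ as follows. A vertex $u$ draws $\beta$ with probability $|\widehat A_z(\beta)|^2$ and takes a uniform element of $T_s(\beta^\circ)$. A vertex $v$ draws $\gamma$ with probability $|\widehat A_{z'}(\gamma)|^2$ and takes a uniform element of $T_s(\gamma^\circ)$. Where this is undefined, the vertex takes any label.

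Suppose that $\beta\in\Near_1$ and $\gamma=\pi\beta$. By Lemma~\ref{lem:lead}, $\beta$ and $\gamma$ have the same leading monomial $M$, of degree less than $d$. Since $M\circ\pi=M$, we get $\gamma^\circ=\pi(\beta^\circ)$ and $\gamma^\circ(1)=\beta(M)\ne0$. For $g,h\in\Pe_1$ we have $Mg,Mh\in\Pe_d$ and $\beta^\circ(gh)=\beta(Mg\cdot Mh)$, because $M^2=M$. Hence $\rank\beta^\circ\le\rank\beta<t$. Lemma~\ref{lem:lists} now gives
\[
\emptyset\ne T_s(\gamma^\circ)\subseteq\pi_{e_s}(T_s(\beta^\circ))\qquad\text{and}\qquad|T_s(\beta^\circ)|<t,
\]
so $e_s$ is satisfied with probability at least $1/t$. As $\val(G)\le2^{-\epsilon_0k}$, this proves~\eqref{eq:near1} under each conditioning, and therefore on average.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:3c}]
Given a small $\delta>0$, choose the parameters in the following order:
\begin{itemize}
\item $\ell=\lceil2/\delta^2\rceil$;
\item $d$ is the least even integer such that $t=2^{d/2}$ satisfies $3^{-t/2}\le\delta^4/16$;
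\item $m=\lceil32d\ell/\delta^4\rceil$;
\item $k$ is the least integer with $t\,2^{-\epsilon_0k}\le\delta^8/256$.
\end{itemize}
The right side in Lemma~\ref{lem:3sound} is then at most $3\delta^4/16<\delta^4/4$, and $\delta N\ge\delta\,3^m\ge3$. So if $\phi$ is unsatisfiable, every independent set has fewer than $\delta N$ vertices. If $\phi$ is satisfiable, then $H$ is 3-colorable by Lemma~\ref{lem:3comp}.

We have $d=O(\log\log(1/\delta))$, while $\ell$, $m$ and $|\Sigma|$ are $\delta^{-O(1)}$. Since $N\le\ell\,m^\ell\,|E|^m\,3^{\dim\Pe_{2d}}$,
\[
\log N\le\delta^{-O(1)}\log n+\delta^{-O(\log\log(1/\delta))}.
\]
Take $\log(1/\delta)=\lfloor c_0\log\log n/\log\log\log n\rfloor$, with the constant $c_0>0$ small enough that the second term is at most $\log n$. Then both $N$ and the running time are at most $n^{2^{O(\log\log n/\log\log\log n)}}$. For large $n$ we have $\log\log N\le2\log\log n$, so $\log(1/\delta)\ge(c_0/3)\log\log N/\log\log\log N$. The theorem follows with $c=c_0/3$.
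\end{proof}

\end{document}
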